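\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{question*}{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\sZ}{{}^*\mathbb Z}
\newcommand{\sQ}{{}^*\mathbb Q}
\newcommand{\sR}{{}^*\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Generalised polynomials and powers of real numbers}
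\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski and Konieczny asked for which real $\lambda>1$ the integers nearest to the powers of $\lambda$ form a generalised polynomial set. We prove that they do not when $\lambda=e$. In fact, a generalised polynomial set which contains a positive proportion of these integers has $N^{1-o(1)}$ elements below $N$ for infinitely many $N$.

We also prove that an algebraic $\lambda$ can occur only if its norm is $\pm1$. This excludes all rational numbers, and gives a short proof of Konieczny's theorem on the powers of an integer.
\end{abstract}

\maketitle

\section*{Introduction}

Generalised polynomials are the functions built from real polynomials by addition, multiplication and the floor function. A set of integers is \emph{generalised polynomial} if its characteristic function has this form. Up to sets of density zero, such sets are described by the theorem of Bergelson and Leibman \cite{BL} in terms of dynamics on nilmanifolds. The sparse ones are much harder to understand. They include the Fibonacci numbers \cite{BK18}, as well as the solution sets of inequalities such as $\|\alpha n^2\|<n^{-1/2}$, where $\|x\|$ is the distance from $x$ to $\Z$.

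This article asks when a sparse generalised polynomial set can contain an approximate geometric progression. For $\lambda>1$, let $E_\lambda$ be the set of integers nearest to the powers of $\lambda$. Byszewski and Konieczny \cite{BK20} conjectured that automatic generalised polynomials are ultimately periodic, and reduced this conjecture to the integer case of the following question.

\begin{question*}[\cite{BK20}]
If $E_\lambda$ is generalised polynomial, must $\lambda$ be a Pisot unit?
\end{question*}

Konieczny \cite{K} settled the integer case, and with it the conjecture. In the opposite direction, the values of a linear recurrence of Salem type form a generalised polynomial set \cite{BK23}, so Salem numbers should be allowed alongside Pisot units. The published negative results that we know of (see also the survey in \cite{AK}) concern integer $\lambda$. They rest on the action of multiplication by $\lambda$ on tori and nilmanifolds, and no such action exists when $\lambda$ is transcendental.

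\begin{alphatheorem}\label{A}
Let $\lambda>1$. The set $E_\lambda$ is not generalised polynomial if
\begin{enumerate}
\item $\lambda$ is algebraic and its norm is not $\pm1$, or
\item $\lambda=\alpha e^{\vartheta}$ with $\alpha,\vartheta\in\Q$.
\end{enumerate}
\end{alphatheorem}

Thus neither $E_{3/2}$ nor $E_e$ is generalised polynomial, and an algebraic integer can occur only if it is a unit. Theorem \ref{A} follows from the next two results, which show that any generalised polynomial set containing $E_\lambda$ is considerably larger.

\begin{alphatheorem}\label{B}
Let $\lambda>1$ be algebraic of norm different from $\pm1$, and let $\xi>0$. Suppose that a generalised polynomial set $E\subset\N_0$ contains an integer $\xi\lambda^n+O(1)$ for every $n\ge0$. Then $\sup_N|E\cap[N,2N]|=\infty$.
\end{alphatheorem}

Our main result concerns the transcendental case, where the conclusion is much stronger.

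\begin{alphatheorem}\label{C}
Let $\lambda=\alpha e^\vartheta>1$ with $\alpha,\vartheta\in\Q$ and $\vartheta\ne0$, and let $\xi>0$. Suppose that a generalised polynomial set $E\subset\N_0$ contains an integer $\xi\lambda^n+O(1)$ for all $n$ in a set of positive lower density. Then
\[
\limsup_{N\to\infty}\frac{\log|E\cap[0,N]|}{\log N}=1 .
\]
\end{alphatheorem}

No assumption is made on the degree or on the real coefficients of the generalised polynomial. By a classical theorem of Thue and Hardy, $\|\xi\lambda^n\|$ can decay exponentially only for algebraic $\lambda$. Theorem \ref{C} is a nonlinear counterpart of this for the powers of $e$. For example, let $\beta$ be irrational and not a Liouville number, let $l\ge1$ and let $c>0$. Then the set of $n$ with
\[
\|\beta\lfloor e^n\rfloor^l\|<e^{-cn}
\]
has lower density zero. Indeed, for $q\in\N$ the set $\{x : x\|\beta x^l\|^q<1\}$ is generalised polynomial \cite[Lemma 1.2]{BK18}, and by Weyl's inequality it has $O(N^{1-c'})$ elements below $N$ for some $c'>0$.

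We do not answer the question in full. The proof of Theorem \ref{C} works for every $\lambda$ with a certain linear Diophantine property (Definition \ref{defH} and Theorem \ref{general}), but we verify this property only for the numbers above. In particular, the case $\lambda=\pi$ is left open, as are algebraic numbers of norm $\pm1$.

The proof of Theorem \ref{C} runs as follows. The integer parts computed when a generalised polynomial is evaluated near $\xi\lambda^n$ form an integer point $\gamma_n$ of a unipotent group. In suitable coordinates, the tuple $(\gamma_{i+j_1},\dots,\gamma_{i+j_d})$ has very small height once $d$ is large. A determinant argument then shows that any algebraic relation among these points leads to a character of the group whose values have only boundedly many degrees of freedom. This is incompatible with their exponential growth in $i$. Consequently, most of the $\gamma_n$ satisfy the inequalities defining $E$ with room to spare, and equidistribution supplies many other solutions.

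\subsection*{Contents}
Section 1 recalls the link between generalised polynomials and unipotent groups. Theorem \ref{B} is proved in Section 2. Section 3 establishes the Diophantine property of $e$, and Section 4 contains two lemmas on integer points of small height. Theorem \ref{C} is proved in Section 5. Section 6 lists what remains open.

\section{Background}

\subsection*{Notations and generalities}
We write $\N_0=\N\cup\{0\}$. We work in an $\aleph_1$-saturated ultrapower $\sR$ of $\R$. Hyperfinite sets carry the uniform Loeb probability measure, for which Fubini's theorem holds in Keisler's form (see \cite{LW}). Degrees of polynomials, dimensions, and exponents such as $\e,\eta,\kappa$ are always standard. Varieties are regarded as sets of points over ${}^*\mathbb C$. The \emph{locus} of a point over a field $F$ is the smallest variety defined over $F$ which contains it.

\subsection*{Generalised polynomial sets}
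We use the following form of the Bergelson--Leibman representation \cite{BL}, and include the short proof.

\begin{proposition}\label{rep}
Let $E\subset\N_0$ be generalised polynomial. There exist a full group $U$ of lower unitriangular matrices with Lie algebra $\fu$, an element $X\in\fu(\R)$, and a semialgebraic set $\Sigma\subset U(\R)$ such that, for the homomorphism $\chi(g)=g_{21}$:
\begin{enumerate}
\item $\chi(\exp tX)=t$, and $\gamma^{-1}\exp(\chi(\gamma)X)$ is bounded for $\gamma\in\Sigma$;
\item $E=\N_0\cap\chi(\Sigma\cap U(\Z))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Half of the characteristic function of $E$ is computed by putting $z_0=n$ and $z_\mu=\lfloor p_\mu(z_0,\dots,z_{\mu-1})\rfloor$ for $1\le\mu\le m$, where the $p_\mu$ are real polynomials and $p_m$ is the output. Let $\Psi(z)=(z_0,p_1-z_1,\dots,p_m-z_m)$, a polynomial automorphism. Let $\Phi_t$ be the flow which in the coordinates $\Psi$ adds $t$ to the first coordinate. Put
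\[
\Omega=\Psi^{-1}\bigl(\{0\}\times[0,1)^{m-1}\times\{1/2\}\bigr).
\]
Then $n\in E$ if and only if $\Phi_n(\Omega)$ contains an integer point.

Give $z_0$ weight $1$, and give $z_\mu$ a weight larger than $1$ and than the weighted degree of $p_\mu$. Let $v(z)=(1,z_0,\dots)$ list, by increasing weight, all monomials up to the largest weight of a variable. Since $\Phi_t$ changes each monomial by terms of lower weight, $v(\Phi_tz)=\exp(tX)v(z)$ for a strictly lower triangular $X$.

Write $\exp(nX)=\gamma b$, where $\gamma\in U(\Z)$ and the entries of $b$ below the diagonal lie in $[0,1)$. Then $\chi(\gamma)=n$, and $n\in E$ if and only if $b\,v(\Omega)$ contains an integer vector. As $\Omega$ is bounded, the matrices $b$ with this property form a bounded semialgebraic set $S$. Take $\Sigma=\{\gamma:\gamma^{-1}\exp(\chi(\gamma)X)\in S\}$.
\end{proof}

\subsection*{Orbits on nilmanifolds}
The first statement below is a consequence of Leibman's equidistribution theorem \cite{L}. The second is a special case of \cite[Theorem 1.16]{GT}, whose terminology we follow.

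\begin{theorem}\label{nil}
Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$.
\begin{enumerate}
\item A polynomial orbit in $G/\Gamma$ visits each neighbourhood of its initial point along a set of positive lower density.
\item Let $0<\delta<1/2$, and suppose that $G/\Gamma$ has a $\delta^{-1}$-rational Mal'cev basis adapted to the lower central series. If some $R$ consecutive terms of $(g^n\Gamma)$ are not $\delta$-equidistributed, then there is a nontrivial horizontal character $\psi$ with $|\psi|\le\delta^{-A}$ and $\|\psi(g)\|\le\delta^{-A}/R$. Here $A$ depends only on $\dim G$.
\end{enumerate}
\end{theorem}

\section{Algebraic bases}

In this section we prove Theorem \ref{B}. The idea of combining uniform recurrence with limits of semialgebraic sets is taken from \cite{K}. Let $U,X,\chi,\Sigma$ be as in Proposition \ref{rep}.

\subsection*{Dilations}
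Let $K=\Q(\lambda)$, and let $\mathbf T$ be the $\Q$-torus with $\mathbf T(\Q)=K^\times$. Its characters are the products $\omega(t)=\prod_\sigma\sigma(t)^{e_\sigma}$ over the complex embeddings of $K$. Put $\deg\omega=\sum e_\sigma$. Taking the norm of $\omega(\lambda)\overline{\omega(\lambda)}$, we see that
\begin{equation}\label{deg}
|\omega(\lambda)|=1\quad\Longrightarrow\quad\deg\omega=0 .
\end{equation}
Hence the identity component $T$ of the Zariski closure of $\lambda^\Z$ contains the scalars $\Q^\times$.

Let $\fg$ be the free nilpotent Lie algebra, of the same step as $\fu$, on the $\Q$-vector space $K\otimes\fu$. Put $G=\exp\fg$. Multiplication on $K$ induces an action $t\mapsto\delta_t$ of $\mathbf T$ by automorphisms of $G$, and the trace of $K$ induces a homomorphism $\pi\colon G\to U$. Let $\tilde X=\iota\otimes X$, where $\iota\in K\otimes\R$ is the idempotent belonging to the inclusion $K\subset\R$. Then $\pi\tilde X=X$ and $\delta_\lambda\tilde X=\lambda\tilde X$. By exponentiating a sufficiently divisible graded lattice in $\fg$, we obtain a lattice $\Gamma\subset G(\Q)$ with $\pi(\Gamma)\subset U(\Z)$ and $\delta_n(\Gamma)\subset\Gamma$ for $n\in\N$.

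Write $\exp(\xi\lambda^i\tilde X)=\gamma_ib'_i$ with $\gamma_i\in\Gamma$ and $b'_i$ bounded. By hypothesis, there is a finite set $\Phi\subset U(\Z)$ such that every $\gamma_i$ lies in the semialgebraic set
\[
\Sigma'=\{x\in G(\R):\pi(x)\Phi\cap\Sigma\ne\emptyset\}.
\]
Conversely, if $x\in\Gamma\cap\Sigma'$ and $\chi(\pi x)$ is large and positive, then $E$ contains an integer $\chi(\pi x)+O(1)$. The elements $\delta_\lambda(\gamma_i)^{-1}\gamma_{i+1}=\delta_\lambda(b'_i)(b'_{i+1})^{-1}$ are bounded and have bounded denominators, so they take finitely many values.

The set of limits of the shifts of $(b'_i)$ contains a minimal subsystem. We may therefore fix an infinite $i\in{}^*\N$ such that the sequence $b_j=\operatorname{st}(b'_{i+j})$, $j\in\Z$, is uniformly recurrent. Put
\[
c_j=\delta_\lambda(b_j)b_{j+1}^{-1}\in G(\Q),\qquad A_j(x)=\delta_{\lambda^j}(xb_0)b_j^{-1}.
\]
Then $A_{j+1}(x)=\delta_\lambda(A_j(x))c_j$. So $A_j$ is a rational point of the algebraic group of maps $x\mapsto\delta_t(x)c$, and $A_j(\gamma_i)=\gamma_{i+j}$. Let
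\[
R_n=\{j\in n!\,\Z: c_{j+l}=c_l\text{ for }|l|\le n\}.
\]
These sets are unbounded in both directions.

\begin{lemma}\label{group}
There exist $R=R_n$, a $\delta_T$-invariant $\Q$-subgroup $H\subset G$, and $\rho\in G(\Q)$ such that the points $(\lambda^j,\rho^{-1}b_j)$, $j\in R$, form a Zariski dense subset of $T\times H$.
\end{lemma}

\begin{proof}
The Zariski closures of $\{A_j:j\in R_n\}$ decrease with $n$. Choose $R=R_n$ at which they have stabilised, and call the limit $\cL$. If $l\in R$ and $j\in R_{n+|l|}$, then $j+l\in R$ and $A_{j+l}=A_lA_j$. Thus $\cL$ is a closed subsemigroup of an algebraic group, and hence a subgroup. It is defined over $\Q$. Its image in $\mathbf T$ is the closure of $\{\lambda^j:j\in R_{n'}\}$ for every $n'\ge n$, so this image is $T$.

All maximal $\Q$-tori of $T\ltimes G$ are conjugate under $G(\Q)$. Hence, for suitable $\rho$ and $H$,
\[
\cL=\{x\mapsto\delta_t(x\rho)h\rho^{-1}:t\in T,\ h\in H\}.
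\]
With $\beta_j=\rho^{-1}b_j$, this gives $\delta_{\lambda^j}(\beta_0)\in H\beta_j$ for $j\in R$.

Suppose that $\beta_0\notin H$. Since $H\backslash G$ is affine, some left $H$-invariant polynomial $f$ vanishes on $H$ but not at $\beta_0$. We may take $f$ to be a $T$-eigenfunction. Its character $\omega$ has positive degree, because $f(1)=0$. By \eqref{deg}, the sequence $f(\beta_j)=\omega(\lambda^j)f(\beta_0)$ is unbounded on $R$, which is absurd. So $\beta_j\in H$ for all $j\in R$. Now $(t,\beta)\mapsto(x\mapsto\delta_t(xb_0)\beta^{-1}\rho^{-1})$ is an isomorphism of varieties $T\times H\to\cL$ which sends $(\lambda^j,\beta_j)$ to $A_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Keep the notation $\beta_j=\rho^{-1}b_j$. For $(t,\beta)\in T\times H$, put
\[
P(t,\beta)=\delta_t(\gamma_ib_0)\beta^{-1}\rho^{-1}.
\]
Then $P(\lambda^j,\beta_j)=\gamma_{i+j}\in{}^*\Sigma'$ for $j\in R$.

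Let $f$ run over those polynomials in a description of $\Sigma'$ for which $f\circ P\ne0$. Multiply $f\circ P$ by a positive element of $\sR$ so that its standard part $\bar f$ is a nonzero regular function on $T\times H$. At standard points where $\bar f\ne0$, the functions $\bar f$ and $f\circ P$ have the same sign. Expand $\bar f(t,\beta)=\sum_\omega\omega(t)f_\omega(\beta)$. Let $f^+$ be the sum of the nonzero terms for which the growth rate of $|\omega(\lambda^j)|$ takes its largest value $r_f$. By \eqref{deg}, these $\omega$ have a common degree $e_f$.

By Lemma \ref{group}, there is $j_0\in R$ with $f^+(\lambda^{j_0},\beta_{j_0})\ne0$ for all $f$. Choose a compact neighbourhood $V$ of $\beta_{j_0}$ in $H(\R)$ on which each $f^+(\lambda^{j_0},\cdot)$ has constant sign. A uniformly recurrent point stays recurrent when paired with a rotation. So we may let $j\to+\infty$ along a sequence in $R$ on which $\beta_j$, and the argument of $\omega(\lambda^j)$ for each relevant $\omega$, tend to their values at $j_0$. Then, for each $n\in\N$,
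\[
r_f^{\,j_0-j}\bar f(n\lambda^j,\beta)\to n^{e_f}f^+(\lambda^{j_0},\beta)\quad\text{uniformly for }\beta\in V.
\]
For large $j$, the signs at $(n\lambda^j,\beta)$ therefore agree with those at $(\lambda^j,\beta_j)$. Hence $P(n\lambda^j,\beta)\in{}^*\Sigma'$ for all $\beta\in V$.

It remains to make these points integral. We have
\[
P(n\lambda^j,\beta)=\delta_n(\gamma_{i+j})\cdot\delta_n(\rho)\rho^{-1}\cdot\rho\,\delta_n(\beta_j)\beta^{-1}\rho^{-1}.
\]
The first factor is in ${}^*\Gamma$. The second is in $\Gamma$ if $n\equiv1\pmod Q$ for a suitable $Q$. The third is in $\Gamma$ if $\delta_n(\beta_j)\in\Lambda\beta$, where $\Lambda=H\cap\rho^{-1}\Gamma\rho$ is a lattice in $H(\R)$.

By Theorem \ref{nil}(1), the $n\equiv1\pmod Q$ with $\delta_n(\beta_{j_0})\in\Lambda\operatorname{int}V$ have positive lower density. Given $M$, pick $M$ of them in an interval $[n_0,3n_0/2]$, and then take $j$ large. For each of these $n$ there is $\beta\in V$ with $P(n\lambda^j,\beta)\in{}^*(\Gamma\cap\Sigma')$. So ${}^*E$ contains $M$ integers of the form $n\xi\lambda^{i+j}+O(1)$. They are distinct and lie in an interval $[N,2N]$. The theorem follows by transfer.
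\end{proof}

\section{Hermite's method}

\begin{definition}\label{defH}
A number $\lambda>1$ has \emph{property} (H) if for every $r\in\N$, every $\e>0$ and every sufficiently large $d$, there is $\eta>0$ for which the following holds. Let $j_1,\dots,j_d\in\N_0$ be distinct, and let $N$ be sufficiently large in terms of all these data. Let $s_1,\dots,s_d\in\Z^r$ have norm at most $N^\eta$, and suppose that any $r$ of them are linearly independent. Then there are $d$ linearly independent vectors $m\in\Z^d$ with
\[
|m|\le N^\e,\qquad\Bigl|\sum_{a=1}^dm_a\lambda^{j_a}s_a\Bigr|\le N^{-2}.
\]
\end{definition}

The next proof adapts the classical method of Hermite and Siegel to the presence of the vectors $s_a$.

\begin{proposition}\label{hermite}
If $\lambda=\alpha e^\vartheta>1$ with $\alpha,\vartheta\in\Q$ and $\vartheta\ne0$, then $\lambda$ has property \textup{(H)}.
\end{proposition}

\begin{proof}
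After clearing denominators, the factors $\alpha^{j_a}$ can be absorbed into the $s_a$ at the cost of halving $\eta$. So assume that $\alpha=1$. Let $d\ge2r$ and $\eta=\e/(8d)$. Let $n$ be the largest integer with $n!\le N^{\e/2}$, so that $e^{O(n)}=N^{o(1)}$. Put $T=\lfloor(d-\frac12)n/r\rfloor$, and consider
\[
f_a(z)=e^{\vartheta j_az}\sum_{l<n}p_{al}\frac{n!}{l!}z^l,\qquad F(z)=\sum_af_a(z)s_a .
\]
The condition that $F$ vanish to order $T$ at $0$ consists of $rT$ linear equations in the $dn$ unknowns $p_{al}$. After division by $n!$ and clearing of denominators, their coefficients are integers of size at most $N^{\eta+o(1)}$. By Siegel's lemma there is a nonzero integer solution with $|p_{al}|\le N^{\e/4+o(1)}$.

Let $q$ be the denominator of $\vartheta$. For $0\le\tau<T/2$, put $m^{(\tau)}_a=q^\tau\lambda^{-j_a}f_a^{(\tau)}(1)$. These are integers of size at most $N^{3\e/4+o(1)}$. The derivatives $F^{(l)}(0)$ vanish for $l<T$, and are bounded by $e^{O(l)}N^\e$ for all $l$. Hence
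\[
\Bigl|\sum_am_a^{(\tau)}\lambda^{j_a}s_a\Bigr|=q^\tau|F^{(\tau)}(1)|\le\frac{N^{\e+o(1)}}{\lfloor T/2\rfloor!}=N^{\e-\e(d-1/2)/(4r)+o(1)}.
\]
This is at most $N^{-2}$ if $d$ is large.

It remains to show that the vectors $m^{(\tau)}$ span $\R^d$. Suppose that $d'$ of the $f_a$ are nonzero. Their Wronskian is an exponential times a nonzero polynomial of degree less than $d'n$. The components of $F$ span a space of dimension $r'=\min(r,d')$, so the Wronskian vanishes at $0$ to order at least $r'(T-d)$. Since $T\ge3n/2-1$, this forces $r'=r$. The order is then at least $(d-\frac12)n-O(1)$, so $d'=d$.

If $b\ne0$ were orthogonal to all the $m^{(\tau)}$, then $\sum b_a\lambda^{-j_a}f_a$ would vanish at $1$ to order at least $T/2$. The Wronskian would have a further $3n/4-O(1)$ zeros, which is more than its degree allows.
\end{proof}

\section{Points of small height}

Fix an infinite $N\in\sR$, $N>0$. Let $\cO$ be the ring of $x\in\sR$ with $|x|\le N^\eta$ for every $\eta>0$. We write $x\lesssim y$ if $|x|\le C|y|$ for some $C\in\cO$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Let $k$ be the fraction field of $\sZ\cap\cO$. Every nonzero $x\in k$ satisfies $x\asymp1$. The elements of $k$ play the role of the moving targets in Vojta's version of Roth's theorem \cite{V}.

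Let $I$ be a hyperfinite set, and let $I'\subset I$ have positive measure. An internal map $x\colon I\to\sZ^n$ is \emph{generic on a variety $Y$ over $I'$} if $x(I')\subset Y$ and $I'\cap x^{-1}(Y')$ is null for every proper subvariety $Y'\subset Y$. In that case $Y$ is irreducible and defined over $\sQ$.

Throughout this section, $s\colon I\to(\sZ\cap\cO)^p$ and $y\colon I\to\sZ^n$ are internal, $(s,y)$ is generic on $Y$ over $I'$, and
\[
y(i)\lesssim N^\e\qquad(i\in I').
\]
Then $s$ is generic on some variety $S$. Let $h(D)$ be the dimension of the space of polynomial functions of degree at most $D$ on $S$, so that $h(D+1)/h(D)\to1$. A vector $v\in\sR^n$ is \emph{tangent at $i$} if $\partial_vP(s(i),y(i))=0$ for every polynomial $P$ vanishing on $Y$. Derivatives are always taken in the variables $y$.

The first lemma uses an interpolation determinant, as in the work of Bombieri and Pila \cite{BP}. The use of polynomials with high multiplicity along a subvariety is in the spirit of Faltings and W\"ustholz \cite{FW}.

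\begin{lemma}\label{det}
For all $e\in\N$ and $\delta,\eta>0$ there is $\e_0>0$, depending on nothing else, with the following property. Let $\e<\e_0$, let $q\ge\delta n$, and let $f_1,\dots,f_q\in\sR[s,y]$ have degree at most $e$ in $y$. Then neither of the following conditions can hold for all $i\in I'$.
\begin{enumerate}
\item The $f_a$ vanish at $(s(i),y(i))$, and there are $t_1,\dots,t_q\in\sZ^n$, each within $N^{-\eta}$ of a vector tangent at $i$, such that the matrix $(\partial_{t_b}f_a)$ is invertible at that point.
\item $Y=S\times\A^n$, and the common zero set of the $f_a(s(i),\cdot)$ has pure codimension $q$ and contains a point within $N^{-\eta}$ of $y(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=2^{-1/\delta}/(8e)$ and $\e_0=c\eta/2$. Take $D$ large, put $\sigma=\lceil cD\rceil$, and take $D'$ large in terms of $D$. Let $\cA$ be the $\sR$-space of polynomial functions on $S\times\A^n$ of degree at most $D'$ in $s$ and at most $D$ in $y$. Put $M=\dim\cA$. Fix a basis of monomials and declare it orthonormal.

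Over the function field of $S$, let $Z$ be the union of the components of codimension $q$ of $\{f_1=\dots=f_q=0\}$. Its degree is at most $e^q$. A polynomial vanishes to order $\sigma$ along a component as soon as its derivatives of order less than $\sigma$ in $q$ transversal coordinate directions vanish there. So the polynomials of degree at most $D$ which vanish to order $\sigma$ along $Z$ have codimension at most
\[
(1+o(1))\frac{\sigma^q}{q!}\cdot\frac{e^qD^{n-q}}{(n-q)!}=(1+o(1))\binom nq(ec)^q\frac{D^n}{n!}\le\frac14\cdot\frac{D^n}{n!}.
\]
Clear denominators in a basis of this space, and multiply by polynomials in $s$. We obtain a subspace $\cB\subset\cA$ with $\dim\cB\ge M/2$. For almost all $i\in I'$, the point $s(i)$ is a generic point of $S$ over a countable field over which these data are defined. For such $i$ and all $P\in\cB$, the polynomial $P(s(i),\cdot)$ vanishes to order $\sigma$ along each component of codimension $q$ of the common zero set of the $f_a(s(i),\cdot)$.

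Assume (2). Taylor expansion at the nearby zero gives $P(s(i),y(i))\lesssim N^{\e D-\eta\sigma}$ for each unit vector $P\in\cB$. Choose $M$ values of $i$ at which the evaluation functionals on $\cA$ are independent. Their determinant is a nonzero integer. Computing it in an orthonormal basis which extends one of $\cB$, we get
\begin{equation}\label{contra}
1\lesssim N^{\e DM-\eta\sigma M/2}.
\end{equation}
This is false for $\e<\e_0$.

Assume (1). Let $\cA_\tau$ consist of those $P\in\cA$ whose derivatives of order less than $\tau$ vanish on $Y$. Then $\cA_0=\cA$ and $\cA_{D+1}=0$. The dual of $\cA_\tau/\cA_{\tau+1}$ is spanned by the functionals
\[
P\mapsto\partial_{v_1}\cdots\partial_{v_\tau}P(s(i),y(i))
\]
in which the $v_l$ are coordinate vectors. These have norm $\lesssim N^{\e D}$. Call a functional of the same shape \emph{special} if $\sigma$ of the $v_l$ are instead taken from $t_1,\dots,t_q$. For $P\in\cA_\tau$, the value does not change when a tangent vector is added to some $v_l$. So a special functional has norm $\lesssim N^{\e D-\eta\sigma}$ on $\cA_\tau$.

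Let $P\in\cB\cap\cA_\tau$ and $P\notin\cA_{\tau+1}$. For almost all $i$, the leading form $Q$ of $P(s(i),\cdot)$ at $y(i)$ has degree $\tau$. It vanishes to order $\sigma$ along $\bigcap_a\ker df_a$, which is complementary to the span of the $t_b$. Hence some derivative of $Q$ of order $\sigma$ in the directions $t_b$ is nonzero. In other words, some special functional is nonzero on $P$.

We may therefore choose a basis of the dual of $\cA_\tau/\cA_{\tau+1}$ made of functionals of the two kinds, at least $\dim(\cB\cap\cA_\tau)-\dim(\cB\cap\cA_{\tau+1})$ of them special. Taking all $\tau$ together gives $M$ independent functionals on $\cA$, at least $M/2$ of them special. Their determinant is a nonzero integer. In an orthonormal basis adapted to the filtration $(\cA_\tau)$, their matrix is block triangular. Estimating the diagonal blocks gives \eqref{contra} again.
\end{proof}

The second lemma says that, on a variety of bounded dimension, two Zariski dense sets of points of small height cannot have different orders of magnitude. It is an elementary relative of the equidistribution theorem for small points of Szpiro, Ullmo and Zhang.

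\begin{lemma}\label{rank}
Suppose that $\dim Y-\dim S\le r$. Let $w$ be a linear form in $y$ whose coefficients are rational functions on $S$, defined over $\sQ$. Suppose that $w\lesssim N^\kappa$ on $I_1$ and $w\gtrsim N^{\kappa'}$ on $I_2$, where $I_1,I_2\subset I'$ have positive measure. Then $\kappa'-\kappa\le440(r+1)\e$.
\end{lemma}

\begin{proof}
Let $H(D)$ be the dimension over $\sQ(S)$ of the space of polynomials of degree at most $D$ in $y$, regarded as functions on $Y$. For large $D$ it is a polynomial in $D$ of degree at most $r$. Put $D=20(r+1)t$, with $t$ so large that $H(D+t)\le1.06\,H(D)$.

Take $H(D)$ monomials of degree at most $D$ in $y$ which are independent over $\sQ(S)$. Multiply them by $h(D')$ independent monomials of degree at most $D'$ in $s$. This gives $M=H(D)h(D')$ independent functions, spanning a space $V$. For some $D_0$ independent of $D'$, we have
\[
\dim(V+w^tV)\le H(D+t)\,h(D'+D_0),
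\]
and this is at most $1.1M$ for large $D'$.

For $l=1,2$, choose $M$ elements of $I_l$ such that the matrix $E_l$ of values of our monomials is invertible; its rows correspond to the monomials. Let $A_l$ be the diagonal matrix of the values of $w^t$. Then
\[
\begin{pmatrix}E_1&E_2\\E_1A_1&E_2A_2\end{pmatrix}
\]
has rank at most $1.1M$, so its kernel has dimension at least $0.9M$.

Put $\theta=\e D$. The singular values of $E_l$ are $\lesssim N^\theta$, and their product is at least $1$. Hence $|E_lv|\ge N^{-10\theta}|v|$ on a subspace $V_l$ of codimension at most $M/10$. Choose a nonzero $(v_1,v_2)$ in the kernel with $v_1\in V_1$ and $A_2v_2\in V_2$. Then $v_2\ne0$, and
\[
N^{\kappa't-10\theta}|v_2|\lesssim|E_2A_2v_2|=|E_1A_1v_1|\lesssim N^{\kappa t+11\theta}|E_1v_1|\lesssim N^{\kappa t+12\theta}|v_2|,
\]
since $E_1v_1=-E_2v_2$. Thus $(\kappa'-\kappa)t\le22\e D$.
\end{proof}

\section{Proof of Theorem \ref{C}}

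By Proposition \ref{hermite}, it suffices to prove the following.

\begin{theorem}\label{general}
The conclusion of Theorem \ref{C} holds for every $\lambda$ with property \textup{(H)}.
\end{theorem}

Let $U,X,\chi,\Sigma$ be as in Proposition \ref{rep}.

\subsection*{Choice of scale}
Call a quantity \emph{negligible} if it is smaller than $N^{-K}$ for every standard $K$. A \emph{character} of a Lie algebra $\fg$ is a linear form which vanishes on $[\fg,\fg]$.

\begin{lemma}\label{scale}
There is an infinite $L\in{}^*\N$ for which the following holds with $N=\lambda^L$. There are a subalgebra $\fg\subset\fu$ defined over $k$ and $X'\in\fg(\sR)$ such that $X-X'$ is negligible, and $\psi(X')\asymp1$ for every nonzero character $\psi$ of $\fg$ defined over $k$.
\end{lemma}

\begin{proof}
Among all triples $(L,\fg,X')$ with $X-X'$ negligible, choose one with $\dim\fg$ minimal. If the last assertion fails for $\psi$, then $X$ is within $N^{-\eta}$ of the subalgebra $\ker\psi$ for some $\eta>0$. Let $M\in\cO$, $M\ge3$, bound the entries of an integer basis of $\ker\psi$. Replace $L$ by $\lceil\sqrt{L\log M}\rceil$. For the new scale, $\ker\psi$ is still defined over $k$, and its distance from $X$ is negligible. This contradicts minimality.
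\end{proof}

Fix such data, and put $G=\exp\fg$ and $\nu=\dim\fg$. Take a $k$-basis of $\fg$ adapted to the lower central series, and multiply it by a sufficiently divisible integer in $\cO$. Identify $G$ with $\fg=\A^\nu$ by the exponential map, with coordinates $z_1,\dots,z_\nu$. The group law is then triangular, with coefficients in $\sZ\cap\cO$. The group $\Gamma=\sZ^\nu$ is contained in $U(\sZ)$ and has our basis as a Mal'cev basis. Characters of $\fg$, such as $z_1$, are homomorphisms on $G$.

For $n\le2L$, put $u_n=\xi\lambda^n$ and write
\[
\exp(u_nX')=\gamma_nb_n,\qquad\gamma_n\in\Gamma,\quad b_n\in[0,1)^\nu .
\]
Let $\mathcal N$ be the nonstandard extension of the set of exponents in the hypothesis of the theorem. For $n\in\mathcal N$, Proposition \ref{rep} gives
\begin{equation}\label{rho}
\gamma_n\rho_n\in{}^*\Sigma\quad\text{for some }\rho_n\in U(\sZ\cap\cO).
\end{equation}
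Choose $\rho_n$ internally, with $\rho_n=1$ for $n\notin\mathcal N$.

Let $I=\{1,\dots,L\}$ and $J=\{1,\dots,L'\}$. By saturation, we can take $L'$ infinite and yet so small that $\lambda^{L'}\in\cO$ and that $N$ is sufficiently large in the sense of Definition \ref{defH} for all $r$, $\e$, $d$ and all distinct $j_1,\dots,j_d\in J$.

\begin{lemma}\label{coords}
Let $\e>0$, let $d$ be sufficiently large, and let $j_1,\dots,j_d\in J$ be distinct. There is a polynomial automorphism $y$ of $G^d=\A^{\nu d}$, with $\deg y^{-1}$ bounded in terms of $\nu$ alone, such that for all $i\in I$ the polynomial map
\[
(t_1,\dots,t_d)\mapsto y(\gamma_{i+j_1}\exp t_1,\dots,\gamma_{i+j_d}\exp t_d)
\]
has coefficients in $\sZ$ which are $\lesssim N^\e$.
\end{lemma}

\begin{proof}
We construct $y$ with integer coefficients. By interpolation, it suffices to bound its values at the points $g_a=\gamma_{i+j_a}\exp t_a$ with $t_a\in\cO^\nu$. We have $z_1(g_a)\in z_1(X')u_i\lambda^{j_a}+\cO$. By (H) with $r=1$ and $s_a=1$, there are $d$ independent integer linear combinations of the $z_1(g_a)$ which are $\lesssim N^{\e'}$, where $\e'$ is at our disposal. These are the first $d$ coordinates of $y$.

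Put $v_a=z_1(g_a)/z_1(X')$. Then $\exp(-v_aX')g_a\in\cO^\nu$. For $\mu\ge2$, its $\mu$-th coordinate is $z_\mu(g_a)$ minus a fixed polynomial over $\sR$ in the earlier coordinates of $g_a$. Rewrite this polynomial in terms of the coordinates of $y$ already constructed, round its coefficients to integers, and subtract the result from $z_\mu(g_a)$. This gives the next $d$ coordinates of $y$. At each of the $\nu-1$ stages, the degrees and the exponent $\e'$ are multiplied by a quantity bounded in terms of $\nu$.
\end{proof}

\subsection*{Random arrays}
An \emph{auxiliary map} is an internal map $s\colon I\times J\to(\sZ\cap\cO)^p$. Given such a map, put $x(i,j)=(\gamma_{i+j},s(i,j))$. Choose \emph{rows} $i,i',i_1,i_2,\ldots\in I$ and \emph{columns} $j_0,j_1,\ldots\in J$ uniformly and independently at random, as coordinates on a hyperfinite product. The $j_b$ are almost surely distinct. Put
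\[
x_b=(g_b,s_b)=x(i,j_b),\qquad C=\Q\bigl(x(i_a,j_b):a\ge1,\ b\ge0\bigr).
\]
The field $C$ is countable, and the joint distribution is symmetric in the columns.

\begin{lemma}\label{typical}
For every choice of the columns and almost every choice of $i_1,i_2,\dots$, the following holds. Let $B\subset\N_0$ be finite, and let $I'$ be a set of rows $i$, of positive measure, for which $(x_b)_{b\in B}$ has a given locus $Y$ over $C$. Then $(x_b)_{b\in B}$ is generic on $Y$ over $I'$.
\end{lemma}

\begin{proof}
Given a subset of $I$ of positive measure, take a minimal variety whose preimage meets it in positive measure. The map is generic on this variety over the intersection. So, up to a null set, $I$ is a countable union of pieces over each of which the map is generic on some variety $Y$. Almost surely, the rows $i_a$ in a given piece yield a Zariski dense subset of $Y$, and then $Y$ is defined over $C$. Since $C$ is countable, $Y$ is the locus over $C$ for almost every $i$ in the piece.
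\end{proof}

We shall use the lemma in the following way. Suppose that infinitely many columns each have some property with the same positive probability. Then, with positive probability, infinitely many of them have it at once. By Fubini's theorem, for any $q$ we can fix all the variables except $i$ so that Lemma \ref{typical} holds and $q$ given columns have the property on a set $I'$ of rows of positive measure. Any datum with countably many possible values, such as a locus or a polynomial over $C$, can be made constant by shrinking $I'$.

\subsection*{Algebraic independence}
Let $F_b$ be the field generated over $C$ by $s_b$ and all the $x_{b'}$ with $b'\ne b$. Let $W_b\subset G$ be the locus of $g_b$ over the algebraic closure of $F_b$. Let $T_b\subset\fg$ be the tangent space of $W_b$ at $g_b$, translated to the identity by left multiplication. It is cut out by the differentials of the polynomials over $F_b$ which vanish at $g_b$, so it is defined over $\sQ$.

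\begin{lemma}\label{tangent}
For every auxiliary map, $T_0$ is almost surely defined over $k$.
\end{lemma}

\begin{proof}
If $T_0$ is not defined over $k$, then the lattice $T_0\cap\sZ^\nu$ has covolume at least a positive power of $N$. The projection of $\sZ^\nu$ to $T_0^\perp$ has the reciprocal covolume. By Minkowski's theorem, some $t\in\sZ^\nu\setminus T_0$ is within $N^{-\eta}$ of $T_0$, for some $\eta>0$.

Suppose that this happens with positive probability. Then there are $n_0,e,\eta$ such that each column $b>n_0$ has the following property with the same positive probability. There are $t_b\in\sZ^\nu$ within $N^{-\eta}$ of $T_b$, and a polynomial $f_b$ over $C$ of degree at most $e$ which vanishes at $(x_1,\dots,x_{n_0},x_b)$, such that the derivative of $f_b$ along $\tau\mapsto g_b\exp(\tau t_b)$ is nonzero at this point.

Take $q\ge n_0$ such columns, together with the columns $1,\dots,n_0$. Pass to a set $I'$ on which the locus and the $f_b$ are constant. Use the coordinates $y$ of Lemma \ref{coords} for these $d=n_0+q$ columns. The image of $T_b$ under $dy$ consists of tangent vectors, because moving $g_b$ along $W_b$ with everything else fixed does not leave the locus. The image of $t_b$ is an integer vector within $N^{-\eta/2}$ of the image of $T_b$, provided that $\e<\eta/2$. The matrix $(\partial_{t_b}f_a)$ is diagonal and invertible. Finally, $q\ge\nu d/(2\nu)$, and the degrees of the $f_b$ in $y$ are bounded independently of $d$. For small $\e$ and correspondingly large $q$, this contradicts Lemma \ref{det}(1).
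\end{proof}

\begin{lemma}\label{character}
Suppose that $W_0\ne G$ with positive probability for some auxiliary map. Then there is an auxiliary map, which includes the coefficients of a character $\psi(i,j)$ of $\fg$, such that with positive probability $\psi_0=\psi(i,j_0)$ is nonzero and $\psi_0(g_0)$ is algebraic over $F_0$.
\end{lemma}

\begin{proof}
Choose an auxiliary map for which $\dim W_0=\mu$ with positive probability, where $\mu<\nu$ is minimal among all auxiliary maps.

Define $W^{\rm ev}$ and $W^{\rm odd}$ in the same way as $W_0$, but using only the even, respectively odd, values of the indices $a,b\ge1$. These irreducible varieties contain $W_0$, and their dimensions have the same distribution as $\dim W_0$. So all three are almost surely equal. Freeze the variables with even positive index at a typical value. Then the tangent space of $W^{\rm ev}$ becomes a function $T(i,j_0)$, given piecewise by countably many internal formulas. It agrees almost surely with the tangent space of $W^{\rm odd}$. After relabelling the odd indices, we get $T_0=T(i,j_0)$ almost surely.

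By Lemma \ref{tangent}, there is an internal set $A\subset I\times J$ of positive measure on which $T$ is internal, has dimension $\mu$, and is defined over $k$. For $(i,j)\in A$, append to $s(i,j)$ a shortest integer basis of $T(i,j)$. Append also a shortest nonzero integer character $\psi(i,j)$ vanishing on $T(i,j)$, if there is one. In all other cases append zeros. This can only shrink $W_0$. By the minimality of $\mu$, it almost surely leaves $W_0$ unchanged when $(i,j_0)\in A$.

On this event, $T_0$ is now defined over $F_0$. The left-invariant vector fields given by a basis of $T_0$ over $F_0$ are tangent to $W_0$ at its generic point $g_0$, and hence everywhere. So are their brackets. Thus $T_0$ is a proper subalgebra of the nilpotent algebra $\fg$. It follows that $T_0+[\fg,\fg]\ne\fg$, so $\psi_0\ne0$. The differential of $\psi_0$ vanishes on $W_0$ at its generic point. Hence $\psi_0$ is constant on $W_0$, which means that $\psi_0(g_0)$ is algebraic over $F_0$.
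\end{proof}

\begin{proposition}\label{independence}
For every auxiliary map, $W_0=G$ almost surely.
\end{proposition}

\begin{proof}
Suppose not, and take the auxiliary map of Lemma \ref{character}. Put $\psi_b=\psi(i,j_b)$ and $w_b=\psi_b(g_b)$. Note that
\begin{equation}\label{w}
w_b\in u_i\lambda^{j_b}\psi_b(X')+\cO .
\end{equation}

\emph{Step 1: two scales with the same locus.}
Call a column $b>n_0$ \emph{good} for the row $i$ if
\begin{itemize}
\item $\psi_b\ne0$ and $w_b$ is algebraic over $C(x_1,\dots,x_{n_0},s_b)$;
\item $x_b$ has the same locus over $C(x_1,\dots,x_{n_0})$ as over $C(x_{b'}:b'\ne b)$.
\end{itemize}
Fix $n_0$ so large that this has positive probability. Call $b$ \emph{matched} if it is good for both $i$ and $i'$, and $(x_1,\dots,x_{n_0},x_b)$ has the same locus over $C$ for both rows. Given all the other variables, $i$ and $i'$ are independent and identically distributed, and there are only countably many loci. So each $b>n_0$ is matched with the same positive probability.

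Fix an outcome with infinitely many matched columns, distinct $j_b$, and such that Lemma \ref{typical} holds. After discarding null sets and possibly exchanging $i$ and $i'$, we may assume two more things. First, $i/L<\kappa<\kappa'<i'/L$ for some rational $\kappa,\kappa'$. Second, any set of rows which contains $i$ or $i'$, and is defined by prescribing the locus of finitely many $x_b$ and a rational interval for $i/L$, has positive measure.

Take a subspace of least dimension $r$ which contains $\psi_b$ for infinitely many matched $b$. We can select infinitely many of these columns so that any $r$ of the $\psi_b$ are independent. Let $0<\e<1$, and let $B$ consist of $d$ of the selected columns, with $d$ large enough for (H).

Adjoin the columns of $B$ to $1,\dots,n_0$ one at a time. By the second condition in the definition of a good column, the tuple of all these $x_b$ has the same locus over $C$ for $i$ and for $i'$. Let $I'$ be the set of all rows with this locus. Its subsets $I_1=I'\cap[1,\kappa L]$ and $I_2=I'\cap[\kappa'L,L]$ have positive measure. By \eqref{w} and Lemma \ref{scale}, for $b\in B$ we have
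\begin{equation}\label{sizes}
w_b\lesssim N^\kappa\text{ on }I_1,\qquad w_b\gtrsim N^{\kappa'}\text{ on }I_2 .
\end{equation}
Let $s$ now denote the tuple of the $s_b$ for all these $n_0+d$ columns, and let $S$ be its locus. The locus of $(s,(w_b)_{b\in B})$ has dimension at most $\dim S+\nu n_0$. For every row in $I'$, the $\psi_b$ with $b\in B$ span a space of dimension $r$, and any $r$ of them are independent.

\emph{Step 2: coordinates of small height.}
For a vector $m=(m_b)_{b\in B}$ of polynomials in $s$, put $\Lambda(m)=\sum_bm_b\lambda^{j_b}\psi_b$. We claim that there are $d$ such vectors, with integer coefficients and independent over $\sQ(S)$, for which $m\lesssim N^{2\e}$ and $\Lambda(m)\lesssim N^{-1}$ on all of $I'$.

Let $D$ be large and $h=h(D)$. Choose $h(D+1)$ rows in $I'$, which we call nodes, so that a polynomial function of degree at most $D+1$ on $S$ is determined by its values at the nodes, and one of degree at most $D$ by its values at the first $h$ nodes. The coordinates of $s$ are integers in $\cO$. By Cramer's rule, it therefore suffices to bound $\Lambda(m)$ at the nodes when $\deg m\le D$. For the same reason, there are $P_1,\dots,P_h$ of degree at most $D$, with coefficients in $\sZ\cap\cO$, such that among the first $h$ nodes $P_l$ is nonzero exactly at the $l$-th.

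Apply (H) at the $l$-th node, to $r$ coordinates of the $\psi_b$ which determine the others $k$-linearly. We get $d$ independent constant vectors $m$ with $|m|\le N^\e$ and $\Lambda(m)\lesssim N^{-2}$ at that node. As $l$ varies, the $dh$ products $P_lm$ are independent over $\sQ$, and satisfy $\Lambda\lesssim N^{-2}$ at each of the first $h$ nodes. The values of $\Lambda$ at the other nodes consist of $\ell=\nu(h(D+1)-h)$ numbers, each $\lesssim N^\e$.

Call an integer combination of the products \emph{admissible} if its coefficients are at most $N^\e$ in absolute value and $\Lambda\lesssim N^{-1}$ at all nodes. By the box principle, any set of more than $\ell(1+3\e)/\e$ products has a nontrivial admissible combination. So the admissible vectors span a $\sQ$-space of dimension at least $dh-\ell(1+3\e)/\e$. For large $D$ this exceeds $(d-1)h$. If their rank over $\sQ(S)$ were less than $d$, some projection to $d-1$ coordinates would be injective on this space, which is impossible. This proves the claim.

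\emph{Step 3: conclusion.}
The $d$ vectors just found give integer-valued functions $y=\sum_bm_b(s)w_b$. By \eqref{w}, these are $\lesssim N^{2\e}$ on $I'$. Each $w_b$ is a linear form in them with coefficients in $\sQ(S)$. By \eqref{sizes} and Lemma \ref{rank},
\[
\kappa'-\kappa\le880(\nu n_0+1)\e .
\]
Since $\kappa$, $\kappa'$ and $n_0$ were fixed before $\e$, this is a contradiction.
\end{proof}

\subsection*{End of the proof}
For a real polynomial $f$ on $U$, let $\|f\|_n$ be the largest absolute value of a coefficient of the polynomial $t\mapsto f(\gamma_n\exp(t)\rho_n)$ on $\fg$.

\begin{proposition}\label{room}
For almost all $n\in I$, we have $f(\gamma_n\rho_n)\gtrsim\|f\|_n$.
\end{proposition}

\begin{proof}
Otherwise, for some $\eta>0$, we have $|f(\gamma_n\rho_n)|<N^{-\eta}\|f\|_n$ on a set of positive measure. For such $n$, the polynomial $f(\gamma_n\exp(t)\rho_n)$ is nonconstant, and its degree is at most some $e$ independent of $n$. Restrict it to a standard line through $0$ on which it has a coefficient $\gtrsim\|f\|_n$. By Vieta's formulas, it has a complex zero $t$ with $|t|\lesssim N^{-\eta/e}$.

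Use the auxiliary map $s(i,j)=\rho_{i+j}$. Take $d$ columns and a set $I'$ of rows such that all the $i+j_b$ lie in the above set and the locus is constant. By Proposition \ref{independence}, this locus has the form $S\times G^d$. The $d$ equations $f(g_b\rho_{i+j_b})=0$ define a product of hypersurfaces in $G^d$. In the coordinates of Lemma \ref{coords}, they have bounded degree and a common solution within $N^{-\eta/(2e)}$ of $y(i)$, provided that $\e<\eta/(2e)$. For small $\e$ and correspondingly large $d$, this contradicts Lemma \ref{det}(2) with $\delta=1/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $f$ run over the polynomials in a description of $\Sigma$. For $u\in\sR$ and $x\in\fg$, expand
\[
F_n(u,x)=f(\exp(uX')\exp(x)\rho_n)=\sum_{l,\alpha}c_{l\alpha}u^lx^\alpha .
\]
The $c_{l\alpha}$ lie in a finite-dimensional $k$-subspace of $\sR$ which does not depend on $n$. This space meets only finitely many classes of the relation $\asymp$, since each condition $v\lesssim v_0$ defines a $k$-subspace. Hence, for almost all $n\in I$ and each $\alpha$, the nonzero terms $c_{l\alpha}u_n^l$ lie in distinct classes, and there is no cancellation in their sum.

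The set $\mathcal N\cap I$ has positive measure. Fix $n$ in it such that $n/L$ is not infinitesimal, there is no such cancellation, and Proposition \ref{room} holds for each $f$. Let $x_n\in\fg$ be given by $\exp x_n=b_n^{-1}$. The polynomial $F_n(u_n,\cdot)$ differs from the one defining $\|f\|_n$ by a translation by $b_n$. Therefore
\[
F_n(u_n,x_n)=f(\gamma_n\rho_n)\gtrsim\|f\|_n\asymp\max_{l,\alpha}|c_{l\alpha}|u_n^l .
\]
So there is a positive $\delta\asymp1$, $\delta<1/2$, such that each $F_n$ has constant sign, or vanishes identically, on the region
\[
|u-u_n|\le\delta u_n,\qquad|x-x_n|\le\delta .
\]
By \eqref{rho}, we have $\exp(uX')\exp(x)\rho_n\in{}^*\Sigma$ throughout this region.

The set $\{\exp(x)\Gamma:|x-x_n|\le\delta\}$ contains a ball in $G/\Gamma$ whose radius and measure are $\gtrsim1$ (see \cite[Appendix A]{GT}). So it is met by every $\delta'$-equidistributed sequence, for a sufficiently small positive $\delta'\asymp1$. We also take $\delta'$ so small that our Mal'cev basis is $1/\delta'$-rational. Choose a positive $\theta\asymp1$ such that $\theta|\psi(X')|<1/2$ for all integer characters with $0<|\psi|\le\delta'^{-A}$. The minimum of $\theta|\psi(X')|$ over these $\psi$ is attained, so it is $\asymp1$ by Lemma \ref{scale}.

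Apply Theorem \ref{nil}(2) to $g=\exp(-\theta X')$. We obtain $R\in\cO$ such that every interval of length $R$ contains some $u$ for which $\exp(uX')\exp(x)\in\Gamma$ for some $x$ with $|x-x_n|\le\delta$. If also $|u-u_n|\le\delta u_n$, then ${}^*E$ contains $\chi(\exp(uX')\exp(x)\rho_n)$. This integer differs from $u$ by at most a fixed element of $\cO$.

Hence $|{}^*E\cap[0,2u_n]|\gtrsim u_n$. Since $n/L$ is not infinitesimal, this count exceeds $(2u_n)^{1-\e}$ for every $\e>0$. The theorem follows by transfer.
\end{proof}

\section{Concluding remarks}

\subsection*{Other transcendental numbers}
We expect a positive answer to the following question.

\begin{question}
Does the conclusion of Theorem \ref{C} hold for every transcendental $\lambda>1$?
\end{question}

The main obstacle lies in Step 2 of the proof of Proposition \ref{independence}, the only place where (H) is used with $r>1$. If the character $\psi_b$ did not depend on the column, one would face a linear problem of the type treated by Thue and Hardy. We do not know how to exclude slowly growing characters which vary from column to column, except through property (H).

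\subsection*{Norm $\pm1$}
When $\lambda$ has norm $\pm1$, the torus $T$ of Section 2 no longer contains the scalars, and our argument produces no new elements of $E$. This is unavoidable for units such as the golden ratio.

\begin{question}
Can $E_\lambda$ be generalised polynomial if $\lambda$ has norm $\pm1$ but is not an algebraic integer?
\end{question}

\end{document}
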